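\documentclass[reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\map}[3]{#1:#2\longrightarrow #3}

\title{A short proof of the perfect set theorem for I2-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
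Let $j$ be an I2-embedding whose critical sequence $\vec\lambda$ has supremum $\lambda$. Dimonte, Iannella and L\"ucke proved the Perfect Set Property for all subsets of $\POT{\lambda}$ that are $\Sigma_1$-definable from $V_\lambda$, $\vec\lambda$ and elements of $V_\lambda$. We give a short, self-contained proof of their theorem that uses no iterated ultrapowers, no forcing and no second-order definability. It rests on the observation that only $\lambda$-many subsets of $V_\lambda$ belong to a set $S$ with $|S|<\lambda$ and $S\subseteq j(S)$.
\end{abstract}

\maketitle

\section{Introduction}

The Perfect Set Property holds for all analytic sets of reals, and large cardinals extend it to much wider classes of definable sets. There is a parallel theory for subsets of $\POT{\lambda}$, where $\lambda$ is a singular strong limit cardinal of countable cofinality. It grew out of Woodin's analysis of the axiom I0 in \cite{Woo11}, and Cramer \cite{Cra15} derived from this axiom a perfect set theorem for all subsets of $\POT{\lambda}$ in $L(V_{\lambda+1})$. This paper is concerned with the corresponding theorem for the weaker axiom I2.

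We give ${}^\omega\lambda$ the product of the discrete topologies, and we give $\POT{\lambda}$ the topology generated by the sets $\Set{x\subseteq\lambda}{x\cap\eta=b}$ with $b\subseteq\eta<\lambda$. A \emph{perfect embedding} is a homeomorphism onto its range. Call $X\subseteq\POT{\lambda}$ \emph{thin} if no perfect embedding of ${}^\omega\lambda$ into $\POT{\lambda}$ has its range in $X$. Definability always refers to truth in $V$, unless another structure is named.

L\"ucke and M\"uller \cite{LM23} showed that, if $\lambda$ is a limit of measurable cardinals of countable cofinality, then thin sets that are $\Sigma_1$-definable with parameters in $V_\lambda\cup\{\lambda\}$ have cardinality at most $\lambda$. By \cite[Theorem 1.3]{DIL}, this can fail once a cofinal $\omega$-sequence is admitted as a parameter. A stronger hypothesis restores the conclusion. The \emph{critical sequence} of a non-trivial elementary embedding $\map{j}{V}{M}$ into an inner model is given by $\lambda_0=\crit(j)$ and $\lambda_{n+1}=j(\lambda_n)$, and $j$ is an \emph{I2-embedding} if $V_\lambda\subseteq M$ for $\lambda=\sup_{n<\omega}\lambda_n$.

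\begin{thm}[Dimonte--Iannella--L\"ucke, {\cite[Theorem 1.4]{DIL}}]\label{thm:main}
Suppose that $\lambda$ is the supremum of the critical sequence $\vec\lambda$ of an I2-embedding. Then every $X\subseteq\POT{\lambda}$ with $|X|>\lambda$ that is $\Sigma_1$-definable with parameters in $V_\lambda\cup\{V_\lambda,\vec\lambda\}$ contains the range of a perfect embedding $\map{\iota}{{}^\omega\lambda}{\POT{\lambda}}$.
\end{thm}

The proof in \cite{DIL} rewrites the definition of $X$ as a $\Sigma^1_2$-formula over $V_\lambda$ and passes to its Shoenfield tree. It then uses the iterability of the embedding \cite{Mar80} to form the $\omega$-th iterate $M_\omega$, and an argument of Laver \cite{La97} to compare the Shoenfield trees of $V$ and of $M_\omega[\vec\lambda]$. A version of Mansfield's theorem \cite{Man70} places thin sets inside $M_\omega[\vec\lambda]$. Finally, this model contains only $\lambda$-many subsets of $\lambda$, because $\vec\lambda$ is Prikry-generic over $M_\omega$. In related work, Schlutzenberg \cite[Theorem 3.11]{Sch} obtains perfect subsets for the parameter class $V_\lambda\cup\{V_\lambda\}\cup\Ord$, which does not include $\vec\lambda$, from an analysis of the fixed points of iterations of I2-extenders.

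We replace the iteration, the comparison of trees and the forcing argument by one count. It is well known that a subset of $V_\lambda$ fixed by $j$ is determined by its intersection with $V_{\lambda_0}$, so that there are few such sets. The sequence $\vec\lambda$ is not fixed, but it does belong to a set $S$ with $|S|<\lambda$ and $S\subseteq j(S)$. We call the elements of such sets \emph{tame}. In Section \ref{sec:tame}, we show that there are still only $\lambda$-many tame subsets of $V_\lambda$, and that absolute operations preserve tameness. Section \ref{sec:approx} uses no embedding, and shows that each element of a thin $\Sigma_1$-definable set is a union of members of a small set given by an absolute operation. In Section \ref{sec:perfect}, we observe that these small sets are tame, and Theorem \ref{thm:main} follows. We also recover there the version for inner models stated in \cite[Theorem 3.1]{DIL}.

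The ideas of Section \ref{sec:approx} are classical. Attaching ordinal ranks to partial witnesses goes back to Shoenfield, and was carried out at $\lambda$ in \cite{La97}. The derivative is Mansfield's (see \cite[Theorem 14.7]{Kan}), essentially in the form used in \cite[Lemma 3.7]{DIL}. The computation in Lemma \ref{lem:examples}(ii) is the one underlying \cite[Theorem 1.4]{La97}. Fixed points of embeddings are counted in \cite{Sch}, and they also underlie Woodin's $\mathbb{U}(j)$-representations in \cite{Woo11}. Our contribution is the notion of tameness and its use in place of $M_\omega[\vec\lambda]$. None of these earlier results is assumed in the proof of Theorem \ref{thm:main}.

\section{Tame sets}\label{sec:tame}

In this section, $\map{j}{V}{M}$ is an I2-embedding whose critical sequence $\vec\lambda=\seq{\lambda_n}{n<\omega}$ has supremum $\lambda$. Each $\lambda_n$ is inaccessible, so $\lambda$ is a strong limit cardinal with $|V_\lambda|=\lambda$. Since $\crit(j)>\omega$, the embedding acts termwise on $\omega$-sequences. In particular, $j(\lambda)=\lambda$. Moreover, $j(V_\gamma)=V_{j(\gamma)}$ for all $\gamma\leq\lambda$, because $V_\lambda\subseteq M$.

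\begin{defn}
A set $S$ is \emph{expanding} if $S\subseteq j(S)$. A set is \emph{tame} if it is an element of an expanding set of cardinality less than $\lambda$.
\end{defn}

The following lemma is the key to the proof.

\begin{lem}\label{lem:count}
At most $\lambda$-many subsets of $V_\lambda$ are tame.
\end{lem}

\begin{proof}
If $S$ is expanding, then so is $S\cap V_{\lambda+1}$, since $j(V_\lambda)=V_\lambda$. It therefore suffices to show that at most $\lambda$-many functions $\map{f}{\mu}{V_{\lambda+1}}$ with $\mu<\lambda$ have an expanding range.

Given such an $f$, we have $\ran(f)\subseteq\ran(j(f))$, so there is $\map{h}{\mu}{j(\mu)}$ with $f=j(f)\circ h$. For $n<\omega$ and $\xi<\mu$, set $f_n(\xi)=f(\xi)\cap V_{\lambda_n}$. By elementarity, $j(f_n)(\eta)=j(f)(\eta)\cap V_{\lambda_{n+1}}$ for all $\eta<j(\mu)$, and hence
\[
f_{n+1}=j(f_n)\circ h.
\]
Thus the pair $\langle f_0,h\rangle$ determines every $f_n$, and so it determines $f$. This pair is an element of $V_\lambda$.
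\end{proof}

Call a class function $F$ on $V$ \emph{invariant} if it has a definition whose parameters are fixed by $j$ and which, when evaluated in $M$, defines $F\restriction M$. The formation of ordered tuples is an example.

\begin{lem}\label{lem:closure}
If $F$ is invariant and $u_0,\ldots,u_k$ are tame, then $F(u_0,\ldots,u_k)$ is tame.
\end{lem}

\begin{proof}
Finite products of expanding sets are expanding, so $\langle u_0,\ldots,u_k\rangle$ lies in an expanding set $S$ with $|S|<\lambda$. The pointwise image of $S$ satisfies $F[S]\subseteq F[j(S)]=j(F[S])$.
\end{proof}

\begin{lem}\label{lem:examples}
\begin{enumerate}
\item The set $V_\lambda$, all of its elements and the sequence $\vec\lambda$ are tame.
\item If $\Gamma$ is a set of ordinals fixed by $j$ and $\nu\leq\lambda$, then ${}^{<\nu}\Gamma$ is expanding. Moreover, all elements of ${}^{<\lambda}\Gamma$ are tame.
\end{enumerate}
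\end{lem}

\begin{proof}
(i) The sets $\{V_\lambda\}$ and $V_\gamma$ for $\gamma<\lambda$ are expanding. The sequence $\vec\lambda$ lies in the set $S=\Set{s^\frown\vec\lambda}{s\in{}^{<\omega}\lambda_0}$ of cardinality $\lambda_0$. Since $\vec\lambda=\langle\lambda_0\rangle^\frown j(\vec\lambda)$, we have
\[
S\subseteq\Set{s^\frown j(\vec\lambda)}{s\in{}^{<\omega}\lambda_1}=j(S).
\]

(ii) Let $\map{\rho}{\mu}{\Gamma}$ with $\mu<\nu$. Since $j\restriction\mu\in V_\lambda\subseteq M$, we have
\[
\rho=j\circ\rho=j(\rho)\circ(j\restriction\mu)\in M.
\]
As $\mu<j(\nu)$ and $\Gamma\subseteq j(\Gamma)$, it follows that $\rho\in j({}^{<\nu}\Gamma)$. For the last statement, apply this with $\ran(\rho)$ and $\mu+1$ in place of $\Gamma$ and $\nu$. The expanding set ${}^{<\mu+1}\ran(\rho)$ contains $\rho$ and has cardinality less than $\lambda$.
\end{proof}

\section{Approximations of $\Sigma_1$-definable sets}\label{sec:approx}

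In this section, $\vec\lambda=\seq{\lambda_n}{n<\omega}$ is any strictly increasing sequence of inaccessible cardinals with supremum $\lambda$, and $X\subseteq\POT{\lambda}$ is $\Sigma_1$-definable from parameters $z_0,\ldots,z_k\subseteq V_\lambda$. We combine these parameters into the function $\map{c}{\omega}{V_\lambda}$ given by
\begin{equation}\label{eq:c}
c(n)=\langle z_0\cap V_{\lambda_n},\ldots,z_k\cap V_{\lambda_n}\rangle.
\end{equation}
Each parameter is the union of the corresponding components of the values of $c$. Hence there is a $\Sigma_1$-formula $\varphi(v_0,v_1)$ with $X=\Set{x}{\varphi(x,c)}$. We may assume that $\varphi$ includes the $\Delta_0$-statement that $v_1$ is a function with domain $\omega$.

We also fix a set $\Gamma$ of ordinals of order type $\lambda^+$ and a set $\Omega\supseteq{}^{<\lambda}\Gamma$. They will be chosen in Section \ref{sec:perfect}.

\begin{defn}\label{def:approx}
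An \emph{approximation of height $n$} is a triple $p=\langle E,i,\rho\rangle$ with the following properties:
\begin{enumerate}
\item $E$ is an extensional binary relation on $\lambda_n$ with $\langle\lambda_n,E\rangle\models\varphi(0,1)$.
\item $\map{i}{V_{\lambda_n}}{\lambda_n}$, and the set of $E$-predecessors of $i(u)$ is $i[u]$ for each $u\in V_{\lambda_n}$. In addition, $i(u)\mathrel{E}1$ for each $u\in c\cap V_{\lambda_n}$.
\item $\map{\rho}{\lambda_n}{\Ord}$ is an element of $\Omega$, and $\xi\mathrel{E}\eta$ implies $\rho(\xi)<\rho(\eta)$.
\end{enumerate}
We set $x_p=\Set{\xi<\lambda_n}{i(\xi)\mathrel{E}0}$. An approximation $q=\langle E',i',\rho'\rangle$ of height $m\geq n$ \emph{extends} $p$, written $p\sqsubseteq q$, if $\langle\lambda_n,E\rangle\prec\langle\lambda_m,E'\rangle$, $i\subseteq i'$ and $\rho\subseteq\rho'$.
\end{defn}

In the last situation, we have $x_p=x_q\cap\lambda_n$. A \emph{chain} is a sequence $p_0\sqsubseteq p_1\sqsubseteq\cdots$ of approximations of strictly increasing heights, and its \emph{limit} is $\bigcup_{n<\omega}x_{p_n}$.

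\begin{lem}\label{lem:chains}
The limit of every chain is in $X$. Conversely, every element of $X$ is the limit of a chain of approximations whose third components lie in ${}^{<\lambda}\Gamma$.
\end{lem}

\begin{proof}
Given a chain, let $E$, $i$ and $\rho$ be the unions of its components. By the elementary chain theorem, $\langle\lambda,E\rangle$ is an extensional model of $\varphi(0,1)$, and $\rho$ shows that it is well-founded. Let $\pi$ be its transitive collapse. For each $u\in V_\lambda$, the set of $E$-predecessors of $i(u)$ is $i[u]$, so $\pi(i(u))=u$ by $\in$-induction. By upward absoluteness, $\varphi(\pi(0),\pi(1))$ holds in $V$. In particular, $\pi(1)$ is a function with domain $\omega$. Clause (ii) gives $c\subseteq\pi(1)$, and hence $\pi(1)=c$. Thus $\pi(0)\in X$. It follows that $\pi(0)\subseteq\lambda$, and so $\pi(0)=\Set{\xi<\lambda}{i(\xi)\mathrel{E}0}$ is the limit of the chain.

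Now let $x\in X$. By L\'evy absoluteness, $\varphi(x,c)$ holds in $H_{\lambda^+}$. Choose elementary submodels $Y_0\subseteq Y_1\subseteq\cdots$ of $H_{\lambda^+}$ with $V_{\lambda_n}\cup\{x,c\}\subseteq Y_n$ and $|Y_n|=\lambda_n$. Choose a bijection $\map{e}{\lambda}{\bigcup_{n<\omega}Y_n}$ with $e(0)=x$, $e(1)=c$ and $e[\lambda_n]=Y_n$ for all $n$. For $\xi,\eta<\lambda$, let $\xi\mathrel{E}\eta$ mean $e(\xi)\in e(\eta)$, and let $\rho(\xi)$ be the $\operatorname{rank}(e(\xi))$-th element of $\Gamma$. Then the triples
\[
\langle E\cap(\lambda_n\times\lambda_n),\ e^{-1}\restriction V_{\lambda_n},\ \rho\restriction\lambda_n\rangle
\]
form a chain with limit $x$.
\end{proof}

\begin{defn}\label{def:derivative}
For an approximation $p$ and a set $Q$ of approximations, let
\[
A(Q,p)=\Set{x_q}{p\sqsubseteq q\in Q}.
\]
Let $P_0$ be the set of all approximations, let $P_{\alpha+1}=\Set{p\in P_\alpha}{|A(P_\alpha,p)|\geq\lambda}$, and take intersections at limit stages. If $p\in P_\alpha\setminus P_{\alpha+1}$, then we set $A_p=A(P_\alpha,p)$. If there is no such $\alpha$, then we set $A_p=\emptyset$.
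\end{defn}

Each $A_p$ is a subset of $V_\lambda$ of cardinality less than $\lambda$.

\begin{lem}\label{lem:thin}
If $X$ is thin, then every $x\in X$ is the union of a subset of $A_p$, for some approximation $p$ whose third component lies in ${}^{<\lambda}\Gamma$.
\end{lem}

\begin{proof}
Let $K$ be the eventual value of the decreasing sequence of the $P_\alpha$. We first show that $K$ is empty, so suppose otherwise. If $p\in K$ and $m<\omega$, then $|A(K,p)|\geq\lambda$. As there are only countably many heights, $p$ has $\lambda_m$-many extensions $q\in K$ of one common height for which the sets $x_q$ are pairwise distinct. This height exceeds that of $p$. We can therefore recursively choose $p_s\in K$ for all $s\in\bigcup_{m<\omega}\prod_{n<m}\lambda_n$ such that, for $s$ of length $m$, the approximations $p_{s^\frown\langle\xi\rangle}$ with $\xi<\lambda_m$ are such extensions of $p_s$.

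For $y\in\prod_{n<\omega}\lambda_n$, let $\iota(y)$ be the limit of the chain $\seq{p_{y\restriction m}}{m<\omega}$. It lies in $X$ by Lemma \ref{lem:chains}. If $p_s$ has height $n$, then $n$ is at least the length of $s$, and
\[
s\subseteq y\iff\iota(y)\cap\lambda_n=x_{p_s}.
\]
Hence $\iota$ is a perfect embedding. There is also a perfect embedding of ${}^\omega\lambda$ into $\prod_{n<\omega}\lambda_n$: given $w\in{}^\omega\lambda$, write down the ordinals $1+w(0),1+w(1),\ldots$ in order, preceding each by the least number of zeros that puts it in a position $n$ where it is below $\lambda_n$. The composition of these two maps contradicts the thinness of $X$.

Now let $\seq{p_n}{n<\omega}$ be a chain with limit $x$ as in the second part of Lemma \ref{lem:chains}. Since $K=\emptyset$, there is a least $\alpha$ such that some $p_m$ is not in $P_{\alpha+1}$. All members of the chain are then in $P_\alpha$. Hence $\Set{x_{p_n}}{n\geq m}$ is a subset of $A_{p_m}$, and its union is $x$.
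\end{proof}

Definitions \ref{def:approx} and \ref{def:derivative} still make sense if $\vec\lambda$ is replaced by any strictly increasing $\omega$-sequence $\vec\nu$ of infinite ordinals with supremum $\lambda$, and $c$ by any set $d$. We write $F(\vec\nu,d,p)$ for the resulting set $A_p$, and let $F$ take the value $\emptyset$ at all other arguments. Thus $F$ is a class function defined from the parameters $V_\lambda$ and $\Omega$, and $A_p=F(\vec\lambda,c,p)$.

\begin{prop}\label{prop:absolute}
If $N$ is an inner model of $\ZFC$ with $V_\lambda\cup\{\Omega\}\subseteq N$, then the definition of $F$ defines $F\restriction N$ in $N$.
\end{prop}

\begin{proof}
Fix $\vec\nu,d\in N$. The components of an approximation lie in $V_\lambda\cup\Omega\subseteq N$, and satisfaction in set structures is absolute. So $N$ computes $P_0$, $\sqsubseteq$ and $p\mapsto x_p$ correctly. Since $\lambda$ is a cardinal in $V$, a set in $N$ has cardinality at least $\lambda$ in $N$ exactly when it does in $V$. By induction, $N$ computes every $P_\alpha$ correctly, and hence every $A_p$.
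\end{proof}

\section{Perfect subsets at I2-cardinals}\label{sec:perfect}

We return to an I2-embedding $\map{j}{V}{M}$ whose critical sequence $\vec\lambda$ has supremum $\lambda$. The argument applies to all tame parameters in $V_{\lambda+1}$.

\begin{thm}\label{thm:tame}
If $X\subseteq\POT{\lambda}$ is thin and $\Sigma_1$-definable from tame parameters $z_0,\ldots,z_k\subseteq V_\lambda$, then $|X|\leq\lambda$.
\end{thm}

\begin{proof}
Write $j^n$ for the $n$-fold composition of $j$. For each ordinal $\alpha$, the ordinal $\sup_{n<\omega}j^n(\alpha)\geq\alpha$ is fixed by $j$. So we may let $\Gamma$ consist of the first $\lambda^+$-many ordinals fixed by $j$. Set
\[
\Omega=\bigcup_{n<\omega}j^n({}^{<\lambda}\Gamma).
\]
Then $j(\Omega)=\bigcup_{0<n<\omega}j^n({}^{<\lambda}\Gamma)=\Omega$, because ${}^{<\lambda}\Gamma$ is expanding by Lemma \ref{lem:examples}. We use the constructions of Section \ref{sec:approx} with this choice of $\Gamma$ and $\Omega$. Since $j$ fixes $V_\lambda$ and $\Omega$, Proposition \ref{prop:absolute} with $N=M$ shows that $F$ is invariant.

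By Lemma \ref{lem:examples}, the sequence $\vec\lambda$ is tame. Equation \eqref{eq:c} obtains $c$ from $z_0,\ldots,z_k$ and $\vec\lambda$ by an operation that is invariant, as $V_\lambda\subseteq M$. So $c$ is tame by Lemma \ref{lem:closure}. If $p=\langle E,i,\rho\rangle$ is an approximation with $\rho\in{}^{<\lambda}\Gamma$, then $E$, $i$ and $\rho$ are tame by Lemma \ref{lem:examples}. Lemma \ref{lem:closure} now shows that $p$ is tame, and then that $A_p=F(\vec\lambda,c,p)$ is tame.

By Lemma \ref{lem:thin}, every element of $X$ is therefore the union of a subset of some tame set $A\subseteq V_\lambda$ with $|A|<\lambda$. Lemma \ref{lem:count} leaves at most $\lambda$-many possibilities for $A$, and each of them has fewer than $\lambda$-many subsets. Hence $|X|\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every element of $V_\lambda\cup\{V_\lambda,\vec\lambda\}$ is a subset of $V_\lambda$, and is tame by Lemma \ref{lem:examples}. Since $|X|>\lambda$, Theorem \ref{thm:tame} shows that $X$ is not thin.
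\end{proof}

In the rest of this section, we show that another choice of $\Gamma$ and $\Omega$ yields \cite[Theorem 3.1]{DIL}. That statement mentions the $\omega$-th iterate, so here we need the iteration of $j$ (see \cite{Mar80}). It is a commuting system of elementary embeddings $\map{j_{m,n}}{M_m}{M_n}$, for $m\leq n\leq\omega$, between inner models that contain $V_\lambda$. It satisfies $M_0=V$ and $j_{0,1}=j$, as well as $j_{0,n}(\lambda)=\lambda$ and $\crit(j_{n,\omega})=\lambda_n$ for all $n<\omega$.

\begin{thm}\label{thm:inner}
Let $N$ be an inner model of $\ZFC$ with $M_\omega\cup\{\vec\lambda\}\subseteq N$. If $X\subseteq\POT{\lambda}$ is thin and $\Sigma_1$-definable with parameters in $V_{\lambda+1}\cap N$, then $X\subseteq N$.
\end{thm}

\begin{proof}
Set $\Gamma=j_{0,\omega}[\lambda^+]$. Every element of ${}^{<\lambda}\Gamma$ has the form $j_{0,\omega}\circ r$, where $\map{r}{\mu}{\lambda^+}$ and $\mu<\lambda_n$ for some $n$. Following Laver \cite{La97}, we note that $j_{0,n}\circ r=j_{0,n}(r)\circ(j_{0,n}\restriction\mu)\in M_n$, and hence $j_{0,\omega}\circ r=j_{n,\omega}(j_{0,n}\circ r)\in M_\omega$. We may therefore take $\Omega=({}^{<\lambda}\sup\Gamma)^N$ in Section \ref{sec:approx}. Since $c\in N$, Proposition \ref{prop:absolute} shows that each $A_p$ lies in $N$, where it has cardinality less than $\lambda$. As $V_\lambda\subseteq N$, all subsets of $A_p$ lie in $N$. Now apply Lemma \ref{lem:thin}.
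\end{proof}

The formulation in \cite{DIL} concerns sets $X\subseteq\prod_{n<\omega}\lambda_n$ with $|X|>(2^\lambda)^N$ that are $\Sigma^1_2$-definable over $V_\lambda$ with parameters in $V_{\lambda+1}\cap N$. By the normal form in \cite[Section 1]{La97}, a $\Pi^1_1$-statement over $V_\lambda$ is equivalent to the well-foundedness of a tree on $V_\lambda$ that is uniformly first-order definable over $V_\lambda$ from $\vec\lambda$ and the parameters of the statement. Well-foundedness is witnessed by a rank function, so $X$ is $\Sigma_1$-definable from its parameters, $V_\lambda$ and $\vec\lambda$. The same holds for its image under the perfect embedding $y\mapsto\Set{\lambda_n+y(n)}{n<\omega}$ of $\prod_{n<\omega}\lambda_n$ into $\POT{\lambda}$. This image is too large to be contained in $N$, so it is not thin by Theorem \ref{thm:inner}. Hence $X$ contains the range of a perfect embedding of ${}^\omega\lambda$.

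\section{Open questions}

The recursion in the proof of Lemma \ref{lem:count} only involves $j\restriction V_\lambda$. In contrast, the choice of $\Gamma$ and $\Omega$ in the proof of Theorem \ref{thm:tame} uses the action of $j$ on ordinals above $\lambda$. For this reason, our argument does not reach the following special case of \cite[Question 5.1]{DIL}.

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold whenever $\vec\lambda$ is the critical sequence of a non-trivial elementary embedding $\map{j}{V_\lambda}{V_\lambda}$ and $\lambda$ is its supremum?
\end{question}

\end{document}
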